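\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{conj}{Conjecture}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dbar}{\bar{\partial}}

\title{The class of a Lagrangian plane and the Hodge--Riemann relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Song expresses the class of a Lagrangian plane in a
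hyperk\"ahler variety of $K3^{[n]}$-type through the class of a line and the
Todd class. Oberdieck proved it for primitive line classes using derived
equivalences. We give a short Hodge-theoretic proof, which also covers
imprimitive line classes.
\end{abstract}

\section{Introduction}
Let $X$ be a hyperk\"ahler variety of dimension $2n$. Thus $X$ is smooth,
projective and simply connected, and its holomorphic $2$-forms are the
multiples of a symplectic form $\sigma$. It is of $K3^{[n]}$-type if it
deforms to the Hilbert scheme $S^{[n]}$ of a K3 surface $S$. We consider a
Lagrangian plane in $X$, that is, a Lagrangian submanifold $P \cong \p^n$.

A line in $P$ has a class $\ell \in H_2(X,\BZ)$. The
Beauville--Bogomolov--Fujiki (BBF) form turns it into a class
$L \in H^2(X,\BQ)$, defined by $(L,x) = \int_{\ell} x$ for all
$x \in H^2(X,\BQ)$. For $X$ of $K3^{[n]}$-type, Hassett and Tschinkel
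\cite{HT2} predicted that
\begin{equation} \label{eq:norm}
(L,L) = -\frac{n+3}{2}.
\end{equation}
Bakker \cite[Theorem 2]{Bakker} proved this for every Lagrangian plane in
such a variety, whether or not $\ell$ is primitive. The cases $n=2,3,4$ had
been settled in \cite{HT, HHT, BJ}, where the class $[P]$ was computed as
well. Song found a uniform expression for it. We write $[\gamma]_k$ for the
component in $H^{2k}(X)$ of a cohomology class $\gamma$.

\begin{conj}[{Song, \cite[Conj.~2.2.10]{Song}}] \label{conj:Song}
Every Lagrangian plane $P$ in a hyperk\"ahler variety $X$ of $K3^{[n]}$-type
satisfies
\[ [P] = \left[ \exp(L) \sqrt{\td_X} \right]_n . \]
\end{conj}

The projection of $[P]$ to the subring generated by $H^2(X)$ was studied by
Beckmann \cite{Beckmann1} and Song \cite{Song}. Oberdieck
\cite[Theorem 1.1]{Ob} proved the conjecture for primitive $\ell$. The purpose
of this note is to give a simpler proof of his theorem. The argument never
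sees the divisibility of $\ell$, so it yields the following.

\begin{thm} \label{thm:main}
Conjecture~\ref{conj:Song} holds, for primitive and for imprimitive $\ell$.
\end{thm}

Section~\ref{sec:prelim} collects the background, Section~\ref{sec:proof}
contains the proof, and Section~\ref{sec:open} comments on other deformation
types. The one identity for $\sqrt{\td_X}$ that we need is proved in the
appendix.

The idea is as follows. Put $v_n = [\exp(L)\sqrt{\td_X}]_n$. By the
Hodge--Riemann relations, the intersection form is definite on the space of
middle-degree classes annihilated by $L^{\perp} \subset H^2(X,\BR)$. Both
$[P]$ and $v_n$ lie in this space. Their three intersection numbers are Euler
characteristics:
\[
[P]^2 = (-1)^n \chi_{\mathrm{top}}(\p^n), \qquad
[P] \cdot v_n = \chi(\CO_{\p^n}(-n-2)), \qquad
v_n^2 = (-1)^n \chi(\CO_X).
\]
All three equal $(-1)^n(n+1)$. So $[P]-v_n$ has square zero, and therefore
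vanishes.

For comparison, the proof in \cite{Ob} uses Bakker's classification to reduce
to the plane $C^{[n]} \subset S^{[n]}$ of a $(-2)$-curve $C$. It then
transports a spherical twist through the derived McKay correspondence. The
action on cohomology is determined with orbifold Riemann--Roch, Nakajima
operators, and theorems of Taelman and Markman. We use none of these steps.
From Bakker's work we keep only the number \eqref{eq:norm}, and the only other
input specific to $K3^{[n]}$-type is the Riemann--Roch polynomial.

Several ingredients have been used before. Intersecting $[P]$ with itself and
with characteristic classes is the method of \cite{HT, HHT, BJ}. The identity
for $\sqrt{\td_X}$ comes from work of Hitchin--Sawon \cite{HS},
Nieper-Wi{\ss}kirchen \cite{Nieper} and Jiang \cite{Jiang}. Jiang combined it
with the Hodge--Riemann relations to show that Riemann--Roch polynomials have
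positive coefficients. Our contribution is the observation that these tools
determine $[P]$.

\section{Preliminaries} \label{sec:prelim}
\subsection{The BBF form and Riemann--Roch}
Let $X$ be a hyperk\"ahler variety of dimension $2n$. We use the following
standard facts \cite{Beauville, GHJ}. The BBF form has signature $(3,b_2-3)$.
It is positive definite on the span of $\re\sigma$, $\im\sigma$ and a K\"ahler
class, and $H^{1,1}(X)$ is the orthogonal complement of $\sigma$ and
$\bar\sigma$. The classes $1, \bar\sigma, \ldots, \bar\sigma^n$ form a basis
of $H^{0,\ast}(X)$, so that $\int_X \td_X = \chi(\CO_X) = n+1$.

For $x \in H^2(X,\BR)$, the integral $\int_X e^x \td_X$ is a polynomial in
$(x,x)$ which depends only on the deformation type \cite[Cor.~23.17]{GHJ}. For
$K3^{[n]}$-type it is given by \cite[Lemma 5.1]{EGL}:
\begin{equation} \label{eq:RR}
\int_X e^x\, \td_X = \binom{u+n+1}{n}, \qquad u = \frac{(x,x)}{2}.
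\end{equation}

\subsection{Contraction with the symplectic form}
In local holomorphic coordinates, let $\iota_k$ be contraction with
$\partial/\partial z^k$, and let $(\sigma^{jk})$ be the inverse of the matrix
of $\sigma$. Summing over repeated indices, we set
\[ \Lambda = \sigma^{jk} \iota_j \iota_k . \]
This operator commutes with $\dbar$ and induces maps
$H^{p,q}(X) \to H^{p-2,q}(X)$. Multiplication by $\sigma$ and a non-zero
multiple of $\Lambda$ generate an action of $\mathfrak{sl}_2$ in which
$H^{p,q}(X)$ has weight $p-n$. This is linear algebra on each tangent space,
see \cite[Sec.~2]{Jiang}. For $\gamma \in H^{p,q}(X)$ we therefore have:
\begin{itemize}
\item[(S1)] If $p>n$ and $\Lambda \gamma = 0$, then $\gamma = 0$.
\item[(S2)] If $p<n$ and $\sigma \gamma = 0$, then $\gamma = 0$.
\item[(S3)] If $p \leq n+1$, then $\Lambda\gamma = 0$ if and only if
$\sigma^{n+1-p} \gamma = 0$.
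\end{itemize}

\begin{prop} \label{prop:Todd}
Let $L \in H^{1,1}(X)$ be any class, and let $v = \exp(L) \sqrt{\td_X}$. Then
\[ \Lambda v = \Lambda([v]_2) \cdot v . \]
\end{prop}

For $L=0$ this is \cite[Cor.~3.19]{Jiang}. The general case is a form of the
fact that line bundles are atomic \cite{Beckmann2, Markman}.
Appendix~\ref{sec:appendix} gives a complete proof from the Bianchi
identities.

\subsection{Lifting isometries}
We write $\SO^0$ for the identity component of a real orthogonal group. The
next lemma is a small part of the theory of Looijenga--Lunts and Verbitsky
\cite{LL, V}, and it has a quick direct proof.

\begin{lemma} \label{lemma:lift}
Every $g \in \SO^0(H^2(X,\BR))$ extends to an automorphism $\tilde g$ of the
graded ring $H^{\ast}(X,\BR)$ which fixes the Chern classes of $X$ and
preserves $\int_X$.
\end{lemma}
\begin{proof}
Identify the cohomology of a small deformation $(X_t,\sigma_t)$ with that of
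$X$. Let $W_t$ act on $H^{p,q}(X_t)$ by $\sqrt{-1}\,(p-q)$. This is a
degree-preserving derivation of $H^{\ast}(X,\BR)$ which kills the Chern
classes and $H^{4n}(X)$. On $H^2(X,\BR)$ it acts by a non-zero multiple of
\[
\re\sigma_t \wedge \im\sigma_t \in
\wedge^2 H^2(X,\BR) \cong \mathfrak{so}(H^2(X,\BR)).
\]
By the local Torelli theorem \cite{Beauville}, the planes
$\langle \re\sigma_t, \im\sigma_t \rangle$ fill an open subset of the
Grassmannian of $2$-planes in $H^2(X,\BR)$. So these elements span
$\mathfrak{so}(H^2(X,\BR))$. Exponentials of linear combinations of the $W_t$
are automorphisms of the required kind, and their restrictions to $H^2(X,\BR)$
generate $\SO^0(H^2(X,\BR))$.
\end{proof}

\section{Proof of main result} \label{sec:proof}
Let $X$ be of $K3^{[n]}$-type and let $P$, $\ell$, $L$ be as in the
introduction. The class $L$ is of type $(1,1)$, because it is real and
$(L,\sigma) = \int_\ell \sigma = 0$. We set
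\[ v = \exp(L)\sqrt{\td_X}, \qquad v_k = [v]_k \in H^{k,k}(X). \]

\subsection{Reduction}
Let $L^{\perp}$ be the orthogonal complement of $L$ in $H^2(X,\BR)$, and let
\[
V = \{ \gamma \in H^{2n}(X,\BR) \ : \
x \gamma = 0 \text{ for all } x \in L^{\perp} \}.
\]
A class $x \in L^{\perp}$ has degree zero on $\ell$, so $x|_P = 0$. Hence
$[P] \in V$.

\begin{lemma} \label{lemma:definite}
Every non-zero $\gamma \in V$ satisfies $(-1)^n \int_X \gamma^2 > 0$.
\end{lemma}
\begin{proof}
Fix a K\"ahler class $\omega$. The orthogonal complement of
$\omega, \re\sigma, \im\sigma$ is negative definite, and $\SO^0(H^2(X,\BR))$
acts transitively on negative lines. Since $(L,L)<0$, there is a $g$ in this
group such that $g(L^{\perp})$ contains $\omega$, $\re\sigma$ and $\im\sigma$.
With $\tilde g$ as in Lemma~\ref{lemma:lift}, the real class
$\gamma' = \tilde g(\gamma)$ satisfies
\[ \omega \gamma' = \sigma \gamma' = 0. \]
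By (S2), its components of type $(p,2n-p)$ vanish for $p<n$. By conjugation
they also vanish for $p>n$. Thus $\gamma'$ is a non-zero $\omega$-primitive
class of type $(n,n)$, and the Hodge--Riemann relations give
$(-1)^n\int_X \gamma^2 = (-1)^n \int_X (\gamma')^2 > 0$.
\end{proof}

It therefore suffices to show that $v_n \in V$ and $\int_X ([P]-v_n)^2 = 0$.

\subsection{Key computation}

\begin{prop} \label{prop:key}
We have $v_k = 0$ for all $k>n$, and $v_n \in V$.
\end{prop}
\begin{proof}
The parts of \eqref{eq:RR} of degree $2n$ and $2n-2$ in $x$ give
\begin{equation} \label{eq:Fujiki}
\int_X e^x = \frac{u^n}{n!}, \qquad
\int_X \frac{c_2(X)}{24}\, e^x = \frac{n+3}{4} \cdot \frac{u^{n-1}}{(n-1)!}.
\end{equation}
Take $x = \sigma + \bar\sigma \in L^{\perp}$. Applying the first formula to
$x+tL$ and taking the coefficient of $t^2$, we find
$\int_X L^2 e^x = (L,L)\, u^{n-1}/(n-1)!$. Since $v_2 = L^2/2 + c_2(X)/24$,
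equation \eqref{eq:norm} yields
\[
\int_X v_2\, e^{\sigma + \bar\sigma}
= \left( \frac{(L,L)}{2} + \frac{n+3}{4} \right) \frac{u^{n-1}}{(n-1)!} = 0.
\]
In other words, $\sigma^{n-1} v_2 \in H^{2n,2}(X)$ pairs to zero with the
generator $\bar\sigma^{n-1}$ of $H^{0,2n-2}(X)$. By Serre duality
$\sigma^{n-1} v_2 = 0$, and so $\Lambda v_2 = 0$ by (S3).
Proposition~\ref{prop:Todd} now shows that
\[ \Lambda v_k = 0 \quad \text{for all } k. \]
By (S1) we get $v_k = 0$ for $k>n$, and by (S3) we get $\sigma v_n = 0$.

Consider the subspace $U = \{ x \in L^{\perp} : x v_n = 0 \}$. It contains
$\re\sigma$, because $v_n$ is real. Extend any $g \in \SO^0(L^{\perp})$ by
$g(L)=L$. Then $\tilde g$ fixes $L$ and the Chern classes, hence also $v_n$,
and so $g(U) = U$. As $L^{\perp}$ is non-degenerate of dimension at least $3$,
it is an irreducible representation of $\SO^0(L^{\perp})$. Therefore
$U = L^{\perp}$, which means that $v_n \in V$.
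\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}} \label{sec:numbers}
Since $P$ is Lagrangian, its normal bundle is $\Omega_P$. Hence
\[ \int_X [P]^2 = \int_P c_n(\Omega_P) = (-1)^n (n+1). \]

Next, we have $\td(\Omega_P) = e^{-c_1(P)} \td_P$, and so
\[
\sqrt{\td_X}\,\big|_P = \sqrt{\td_P \cdot \td(\Omega_P)}
= e^{-c_1(P)/2}\, \td_P
\]
(compare \cite[Sec.~7]{Beckmann2}). Let $h$ be the hyperplane class of $P$.
Then $c_1(P) = (n+1)h$, and $L|_P = (L,L) h = -\frac{n+3}{2} h$ by
\eqref{eq:norm}. Riemann--Roch on $P$ gives
\[
\int_X [P]\, v_n = \int_P e^{-(n+2)h}\, \td_P
= \chi(\CO_{\p^n}(-n-2)) = (-1)^n (n+1).
\]

Finally, the odd Chern classes of $X$ vanish rationally, so
$\exp(-L)\sqrt{\td_X} = \sum_k (-1)^k v_k$. Multiply this by $v$ and
integrate. Since $v_k=0$ for $k>n$, only one term survives:
\[
n+1 = \int_X \td_X = \sum_{k=0}^{2n} (-1)^k \int_X v_k\, v_{2n-k}
= (-1)^n \int_X v_n^2 .
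\]

The three intersection numbers agree, and thus $\int_X ([P]-v_n)^2 = 0$. By
Proposition~\ref{prop:key} the class $[P]-v_n$ lies in $V$. By
Lemma~\ref{lemma:definite} it is zero. \qed

\section{Open questions} \label{sec:open}
For an arbitrary hyperk\"ahler variety, \eqref{eq:Fujiki} is replaced by
\[
\int_X e^x = c_X \frac{u^n}{n!}, \qquad
\int_X \frac{c_2(X)}{24}\, e^x = c_X r_X \frac{u^{n-1}}{(n-1)!}
\]
with positive constants $c_X$ and $r_X$. Song \cite[Conj.~2.2.12]{Song}
expects that always $(L,L) = -2r_X$. Suppose that this holds for a plane $P$.
Then Lemma~\ref{lemma:definite} and Proposition~\ref{prop:key} remain true,
with the same proofs. In Section~\ref{sec:numbers} only the mixed intersection
number changes. It becomes
\[ \int_X [P]\, v_n = (-1)^n \binom{2r_X + \frac{n-1}{2}}{n}. \]

For generalized Kummer type we have $c_X = n+1$ and $r_X = (n+1)/4$, so the
binomial coefficient is $1$. (See \cite{Nanni} for the line classes in this
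case.) If $P_1, \ldots, P_N$ are pairwise disjoint planes with line class
$\ell$, it follows that
\[
(-1)^n \int_X \Big( v_n - \frac{1}{n+1} \sum_i [P_i] \Big)^2
= n+1 - \frac{N}{n+1}.
\]
By Lemma~\ref{lemma:definite} we have $N \leq (n+1)^2$. In case of equality
the average of the $[P_i]$ is $v_n/c_X$, which is the formula proposed in
\cite[Sec.~4.2]{Ob}.

\begin{question}
In a variety of generalized Kummer type, is every Lagrangian plane one of
$(n+1)^2$ pairwise disjoint planes with the same line class?
\end{question}

\appendix
\section{The square root of the Todd class} \label{sec:appendix}
We prove Proposition~\ref{prop:Todd}. Steps 1--3 below carry out, directly on
the curvature tensor, the graph-homology argument of Nieper-Wi{\ss}kirchen
\cite[Theorem 3.1]{Nieper}. The Jacobi identity in Step 2 is due to
Rozansky--Witten \cite{RW} and Kapranov \cite{Kapranov}.

\subsection{Curvature}
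We work with differential forms with values in tensor powers of
$E = \Omega^1_X$, and write $\equiv$ for equality modulo $\dbar$-exact forms.
This relation is preserved by holomorphic bundle maps, such as the contraction
$S \mapsto (\iota_k S)_k$, and by products with $\dbar$-closed forms. For
forms $S,T$ with values in $E^{\otimes m}$ we put
\[
\langle S,T \rangle = \sigma^{a_1b_1} \cdots \sigma^{a_mb_m}\,
S_{a_1 \ldots a_m} \wedge T_{b_1 \ldots b_m}.
\]
Identify $E \otimes E$ with $\End(E)$ by
$(M\zeta)_a = M_{aj}\sigma^{jk}\zeta_k$. The symmetric tensors then correspond
to $\mathfrak{sp}(E)$, and $\tr(MN) = -\langle M,N\rangle$ if $N$ is
symmetric.

By Yau's theorem, $X$ has a K\"ahler metric for which $\sigma$ is parallel.
Let $R$ be $\sqrt{-1}/2\pi$ times the curvature of $E$. This is a
$\dbar$-closed $(1,1)$-form with values in $\mathfrak{sp}(E)$. Let $R_i$
denote its action on the $i$-th factor of $E^{\otimes m}$. The $R_i$ commute.
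Since $R_{ab}$ is symmetric and $\sigma^{jk}$ is skew, every $\End(E)$-valued
form $M$ satisfies
\begin{equation} \label{eq:leftright}
RM = R_1 M, \qquad MR = -R_2 M.
\end{equation}
The curvature of $E^{\otimes m}$ is $\dbar \nabla^{1,0} + \nabla^{1,0} \dbar$.
Hence for every $\dbar$-closed form $S$ with values in $E^{\otimes m}$ we have
\begin{equation} \label{eq:exact}
(R_1 + \cdots + R_m) S \equiv 0.
\end{equation}

Set $C_k = \iota_k R$ and $C_{abk} = \iota_k R_{ab}$. Then $C$ is a
$\dbar$-closed $(0,1)$-form with values in $E^{\otimes 3}$. It is symmetric in
$a,b$, and it is symmetric in $a,k$ by the first Bianchi identity. So it is
totally symmetric. For a power series $p \in \BC[[t_1,t_2,t_3]]$ define the
$\dbar$-closed form
\[ \Theta(p) = \langle\, p(R_1,R_2,R_3)\, C,\ C \,\rangle. \]
By the symmetry of $C$, permuting the variables of $p$ does not change
$\Theta(p)$. By \eqref{eq:exact}, we have $\Theta(p) \equiv 0$ if $p$ is
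divisible by $t_1+t_2+t_3$.

\subsection{Proof of Proposition~\ref{prop:Todd}}
Consider the power series
\[
f(t) = \log \frac{\sinh(t/2)}{t/2}, \qquad
\varphi(t) = f'(t) = \frac12 \coth\frac t2 - \frac1t,
\]
and write $\varphi_i = \varphi(t_i)$. Since $c_1(X)=0$, the class
$\sqrt{\td_X}$ is represented by $e^F$, where $F = -\frac12 \tr f(R)$. The
series $\varphi$ is odd, so $\Phi = \varphi(R)$ takes values in
$\mathfrak{sp}(E)$. Thus $\Phi^{ab} = \sigma^{ja}\sigma^{kb}\Phi_{jk}$ is a
symmetric, $\dbar$-closed tensor of even forms. We have
\begin{equation} \label{eq:dF}
\iota_k F = -\tfrac12 \tr(\Phi C_k) = \tfrac12 \langle \Phi, C_k \rangle
= \tfrac12 \Phi^{ab} C_{abk}.
\end{equation}

\medskip
\emph{Step 1: The second-order term.} By \eqref{eq:leftright},
\[
\iota_j (R^m) = \sum_{r+s=m-1} R^r C_j R^s
= \sum_{r+s=m-1} R_1^r (-R_2)^s C_j .
\]
For odd $m$ we have $\sum t_1^r(-t_2)^s = (t_1^m+t_2^m)/(t_1+t_2)$. Moreover
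$\iota_j C_k = 0$, because $C$ has type $(0,1)$. So \eqref{eq:dF} gives
\begin{equation} \label{eq:step1}
\Lambda F = \tfrac12 \sigma^{jk} \langle \iota_j \Phi, C_k \rangle
= \tfrac12\, \Theta\left( \frac{\varphi_1+\varphi_2}{t_1+t_2} \right).
\end{equation}

\medskip
\emph{Step 2: The quadratic term.} Let
$J_{ab,de} = \sigma^{jk} C_{abj} \wedge C_{dek}$. Applying $\iota_e$ to the
$abd$-component of $(R_1+R_2+R_3)C \equiv 0$ gives the Jacobi identity
\[ J_{ae,bd} + J_{be,ad} + J_{de,ab} \equiv 0. \]
Contract it with $\Phi^{ab}\Phi^{de}$. Since $\Phi$ is symmetric, each of the
first two terms becomes
$\Phi^{ab}\Phi^{de} J_{ad,be} = \Theta(\varphi_1\varphi_2)$. By \eqref{eq:dF},
the third becomes $4 \sigma^{jk} \iota_jF \wedge \iota_kF$. Hence
\begin{equation} \label{eq:step2}
\sigma^{jk} \iota_jF \wedge \iota_kF
\equiv -\tfrac12\, \Theta(\varphi_1\varphi_2).
\end{equation}

\medskip
\emph{Step 3: Symmetrization.} The right hand sides of \eqref{eq:step1} and
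\eqref{eq:step2} add up to $\frac12\Theta(p)$, where
\[ p = \frac{\varphi_1+\varphi_2}{t_1+t_2} - \varphi_1\varphi_2 . \]
On the plane $t_1+t_2+t_3=0$ we have $\sum_{\mathrm{cyc}} 1/(t_1t_2) = 0$,
where the sum runs over cyclic permutations of the variables. On this plane
the addition formula for $\coth$ therefore gives
\[
-\frac14
= \sum_{\mathrm{cyc}} \Big(\varphi_1 + \frac{1}{t_1}\Big)
                      \Big(\varphi_2 + \frac{1}{t_2}\Big)
= \sum_{\mathrm{cyc}} \Big( \varphi_1\varphi_2
                      + \frac{\varphi_1+\varphi_2}{t_3} \Big)
= -\sum_{\mathrm{cyc}} p .
\]
The two properties of $\Theta$ now yield
$3\Theta(p) \equiv \frac14\Theta(1)$. Thus
\begin{equation} \label{eq:step3}
\Lambda F + \sigma^{jk} \iota_jF \wedge \iota_kF
\equiv \tfrac{1}{24}\Theta(1).
\end{equation}

\medskip
\emph{Step 4: The twist by $L$.} Represent $L$ by a closed $(1,1)$-form
$\lambda$, and let $\lambda_k = \iota_k \lambda$. The $\lambda_k$ are the
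components of a $\dbar$-closed $(0,1)$-form with values in $E$. By
\eqref{eq:exact} we have $\sigma^{jk} R_{aj} \wedge \lambda_k \equiv 0$. Apply
$\iota_b$ and contract with $\Phi^{ab}$. By \eqref{eq:dF} the result is
\[ \sigma^{jk} \iota_jF \wedge \lambda_k \equiv 0. \]
Combining this with \eqref{eq:step3} and $\Lambda\lambda = 0$, the Leibniz
rule gives
\begin{align*}
\Lambda e^{\lambda+F}
&= \Big( \Lambda F + \sigma^{jk} (\lambda_j + \iota_jF) \wedge
   (\lambda_k + \iota_kF) \Big) \wedge e^{\lambda+F} \\
&\equiv \Big( \tfrac{1}{24}\Theta(1)
   + \sigma^{jk} \lambda_j \wedge \lambda_k \Big) \wedge e^{\lambda+F}.
\end{align*}
The last bracket is a $\dbar$-closed form of type $(0,2)$. So
$\Lambda v = \eta v$ for a class $\eta \in H^{0,2}(X)$. Comparing components
of type $(0,2)$ shows that $\eta = \Lambda([v]_2)$. \qed

\begin{thebibliography}{99}

\bibitem{Bakker}
B. Bakker, {\em A classification of Lagrangian planes in holomorphic
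symplectic varieties}, J. Inst. Math. Jussieu 16 (2017), 859--877.
Numbering as in arXiv:1310.6341.

\bibitem{BJ}
B. Bakker, A. Jorza, {\em Lagrangian 4-planes in holomorphic symplectic
varieties of $K3^{[4]}$-type}, Cent. Eur. J. Math. 12 (2014), 952--975.

\bibitem{Beauville}
A. Beauville, {\em Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de
Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem{Beckmann1}
T. Beckmann, {\em Derived categories of hyper-K\"ahler manifolds: extended
Mukai vector and integral structure}, arXiv:2103.13382.

\bibitem{Beckmann2}
T. Beckmann, {\em Atomic objects on hyper-K\"ahler manifolds},
arXiv:2202.01184.

\bibitem{EGL}
G. Ellingsrud, L. G\"ottsche, M. Lehn, {\em On the cobordism class of the
Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001), 81--100.

\bibitem{GHJ}
M. Gross, D. Huybrechts, D. Joyce, {\em Calabi--Yau manifolds and related
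geometries}, Universitext, Springer, 2003.

\bibitem{HHT}
D. Harvey, B. Hassett, Y. Tschinkel, {\em Characterizing projective spaces on
deformations of Hilbert schemes of K3 surfaces}, Comm. Pure Appl. Math. 65
(2012), 264--286.

\bibitem{HT}
B. Hassett, Y. Tschinkel, {\em Moving and ample cones of holomorphic
symplectic fourfolds}, Geom. Funct. Anal. 19 (2009), 1065--1080.

\bibitem{HT2}
B. Hassett, Y. Tschinkel, {\em Intersection numbers of extremal rays on
holomorphic symplectic varieties}, Asian J. Math. 14 (2010), 303--322.

\bibitem{HS}
N. Hitchin, J. Sawon, {\em Curvature and characteristic numbers of
hyperk\"ahler manifolds}, Duke Math. J. 106 (2001), 599--615.

\bibitem{Jiang}
C. Jiang, {\em Positivity of Riemann--Roch polynomials and Todd classes of
hyperk\"ahler manifolds}, J. Algebraic Geom. 32 (2023), 239--269.
Numbering as in arXiv:2008.04685.

\bibitem{Kapranov}
M. Kapranov, {\em Rozansky--Witten invariants via Atiyah classes},
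Compositio Math. 115 (1999), 71--113.

\bibitem{LL}
E. Looijenga, V. Lunts, {\em A Lie algebra attached to a projective variety},
Invent. Math. 129 (1997), 361--412.

\bibitem{Markman}
E. Markman, {\em Stable vector bundles on a hyper-K\"ahler manifold with a
rank 1 obstruction map are modular}, arXiv:2107.13991.

\bibitem{Nanni}
G. Nanni, {\em Classification of Lagrangian planes in generalised Kummer
manifolds}, arXiv:2310.15639.

\bibitem{Nieper}
M. Nieper, {\em Hirzebruch--Riemann--Roch formulae on irreducible symplectic
K\"ahler manifolds}, J. Algebraic Geom. 12 (2003), 715--739.
See also M. Britze, M. Nieper, arXiv:math/0101062.

\bibitem{Ob}
G. Oberdieck, {\em Lagrangian planes in hyperk\"ahler varieties of
$K3^{[n]}$-type}, arXiv:2206.10288.

\bibitem{RW}
L. Rozansky, E. Witten, {\em Hyper-K\"ahler geometry and invariants of
three-manifolds}, Selecta Math. (N.S.) 3 (1997), 401--458.

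\bibitem{Song}
J. Song, {\em Geometry of hyperk\"ahler manifolds}, PhD thesis,
Universit\'e Paris Cit\'e, 2022.

\bibitem{V}
M. Verbitsky, {\em Cohomology of compact hyper-K\"ahler manifolds and its
applications}, Geom. Funct. Anal. 6 (1996), 601--611.

\end{thebibliography}
\end{document}
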